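\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\W}{\boldsymbol{\mathcal W}}
\newcommand{\AR}{\boldsymbol{AR}}
\newcommand{\Eu}{\boldsymbol{\mathcal E}}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}

\title[The abelian relations of $\mathcal W_{0,n+3}$]
{A short determination of the abelian relations\\ of the web of forgetful maps on $\mathcal M_{0,n+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 2$, the forgetful maps $\M_{0,n+3}\to\M_{0,n+2}$ define a web by curves $\W_{0,n+3}$. By a theorem of Damiano and Pirio, this web has maximal rank, and the structure of its space of abelian relations depends on the parity of $n$. We give a short self-contained proof, in which an abelian relation is encoded by one quadratic polynomial in an auxiliary variable. The bound on the rank becomes a divisibility statement. The combinatorial relations are given by a single formula, from which the role of the parity and the action of $\mathfrak S_{n+3}$ can be read off. Finally, an elementary integral expresses Euler's abelian relation in terms of them, for every $n$.
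\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq 2$ is an integer and $N=n+3$. All objects are analytic over $\mathbf K=\mathbf R$ or $\mathbf C$. Statements about Euler's relation are over $\mathbf R$ unless we say otherwise. We fix the vocabulary, review earlier work, and then state the results.

\subsection{The web $\W_{0,n+3}$ and its abelian relations}
Let $\M_{0,N}$ be the $n$-dimensional moduli space of $N$ distinct labeled points of $\mathbf P^1$, and let $\varphi_k:\M_{0,N}\to\M_{0,N-1}$ forget the $k$-th point. The fibers of the $\varphi_k$'s are the leaves of a curvilinear web $\W_{0,n+3}$. An {\bf abelian relation} (AR) of this web is a tuple $(\omega_k)_{k=1}^N$ of $(n-1)$-forms with sum zero, each $\omega_k$ being a pull-back under $\varphi_k$.

We write $\AR$ for the space of germs of ARs at an arbitrary fixed point. Its dimension is the {\bf rank}. The rank is {\bf maximal} if it equals $(n+1)(n+2)/2$, which is Damiano's bound for $(n+3)$-webs by curves in dimension $n$. The generators of $\AR$ found below continue analytically along every path. So one may replace germs by ARs on any simply connected domain, for instance on a connected component of $\M_{0,N}(\mathbf R)$.

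A web is {\bf linearizable} if its leaves are lines in suitable local coordinates. It is {\bf quadrilateral} if each of its $(n+1)$-subwebs is equivalent to the web of lines through $n+1$ independent points of $\mathbf P^n$.

For $i\neq j$, the ARs with $\omega_i=\omega_j=0$ form a line $\langle R_{ij}\rangle$ (Lemma \ref{L:Rij}). These lines span the space $\AR_C$ of {\bf combinatorial} ARs. One more relation, {\bf Euler's abelian relation} $\Eu_n$, is obtained from the Euler form of a real grassmannian by integration along torus orbits. Its definition is recalled in \S\ref{SS:def}. The group $\mathfrak S_N$ acts by pull-back on the ARs that are defined on the whole of $\M_{0,N}(\mathbf K)$. These include the $R_{ij}$'s and, when $n$ is even, $\Eu_n$.

\subsection{Earlier work}
For $n=2$ one gets Bol's web, and $\Eu_2$ is the differential of the five-term identity of the dilogarithm. Damiano \cite{Da1,Da2} constructed $\Eu_n$ for all $n$ by the method of Gelfand and MacPherson \cite{GM}, and asserted that $\AR=\AR_C\oplus\langle\Eu_n\rangle$. Pirio \cite{P1} discovered that this fails for odd $n$ and established the correct statement, Theorem A below.

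The proof in \cite{P1} takes the bound on the rank from Damiano's thesis, and the linearizability from Room \cite{Ro} and Burau \cite{Bu}. It determines $\AR_C$ by studying the $(n+2)$-subwebs and the projective configuration formed by the lines $\langle R_{ij}\rangle$. That $\Eu_n$ is an AR is deduced from Stokes' formula on a hypersimplex and the vanishing of another fiber integral.

Lehmann \cite{L} later characterized maximal rank by the vanishing of a curvature, which he checked for $\W_{0,5}$ and $\W_{0,6}$. Closed formulas for $\Eu_n$ were conjectured in \cite{P1} and verified there for $n\leq 12$. For even $n$ the conjecture has recently been proved by Pirio \cite{P2} and by Rojas \cite{Roj}. Both papers refer to \cite{P1} for the structure of $\AR$.

\subsection{Results}
Our purpose is to give a direct proof of the following theorem.

\begin{thmA}[Damiano, Pirio]
{\bf 1.} The web $\W_{0,n+3}$ is quadrilateral and has maximal rank $(n+1)(n+2)/2$. Moreover, $\Eu_n$ is an AR whose components vanish nowhere.

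\noindent{\bf 2.} If $n$ is odd, then:
\begin{enumerate}
\item[{\bf a.}] $\W_{0,n+3}$ is linearizable;
\item[{\bf b.}] $\AR=\AR_C$, and the $R_{ij}$'s with $1\leq i<j\leq n+2$ form a basis of this space;
\item[{\bf c.}] $\Eu_n$ is combinatorial on each component of $\M_{0,n+3}(\mathbf R)$;
\item[{\bf d.}] $\AR$ is the irreducible $\mathfrak S_{n+3}$-module $[3,1^n]$.
\end{enumerate}

\noindent{\bf 3.} If $n$ is even, then:
\begin{enumerate}
\item[{\bf a.}] $\AR_C$ has dimension $n(n+3)/2$, and the $R_{ij}$'s with $1\leq i<j\leq n+2$ and $i\leq n$ form a basis of it;
\item[{\bf b.}] $\AR=\AR_C\oplus\langle\Eu_n\rangle$;
\item[{\bf c.}] the two summands are the irreducible $\mathfrak S_{n+3}$-modules $[2,2,1^{n-1}]$ and $[1^{n+3}]$.
\end{enumerate}
\end{thmA}

This is Theorem E of \cite{P1} together with the main theorem of \cite[\S4.2]{P1}. The even case of Theorem E is phrased by reference to a list of claims of Damiano. Two statements on that list do not concern ARs and are not proved in \cite{P1}: non-linearizability, which is recorded there as a conjecture of Burau, and Damiano's classification of all quadrilateral webs. We do not treat them either.

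Along the way we compute $\Eu_n$ for both parities at once. Let $z_1,\dots,z_N$ be affine coordinates of the marked points, and set
$$
\lambda(u)=\log|u|\quad\mbox{if $n$ is even},\qquad\qquad \lambda(u)=\sgn(u)\quad\mbox{if $n$ is odd}.
$$

\begin{thmB}
With the $R_{ij}$'s normalized as in \eqref{E:Qij}, there is a constant $c_n\neq0$ such that
$$
\Eu_n=c_n\sum_{1\leq i<j\leq N}\lambda(z_i-z_j)\,R_{ij}\,.
$$
\end{thmB}

For even $n$ this recovers the result of \cite{P2,Roj}. For odd $n$ it gives the other formula conjectured in \cite{P1} (Remark \ref{R:odd}).

No result of the papers above is used in the proofs. Apart from calculus, we need only three textbook facts about $\mathfrak S_N$, stated in \S\ref{SS:rep}. Several ideas are borrowed, however.
\begin{itemize}
\item The form $\Theta$ of \S\ref{SS:dict} is the Koba--Nielsen volume element \cite{KN}. A version of it appears in \cite[\S2]{P2}, as does, for even $n$, a form of the second identity in \eqref{E:rel}.
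\item The map of \S\ref{SS:lin} is that of Room and Burau, written with the classical invariants of points on a line.
\item Filtering ARs by their order of vanishing is the usual way to bound a rank (see \cite{PP}), and the three numbers we obtain are the three terms of Damiano's bound.
\item The integral \eqref{E:e} is an integrated likelihood of a Cauchy sample. Such integrals, their closed forms and their M\"obius symmetry are known in statistics; see Spiegelhalter \cite{Sp} and McCullagh \cite{Mc}.
\end{itemize}

\subsection{Plan of the paper}
In Section \ref{S:web} we translate ARs into quadratic polynomials and give the linear models. The rank is bounded in Section \ref{S:bound}. Section \ref{S:comb} determines $\AR_C$. Section \ref{S:Euler} computes $\Eu_n$ and concludes the proof.

\section{\bf The web $\mathcal W_{0,n+3}$ in terms of the marked points}\label{S:web}

\subsection{Abelian relations as quadratic polynomials}\label{SS:dict}
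For $m\geq4$, let $Z_m\subset\mathbf K^m$ be the set of tuples $z$ with distinct entries. Write $\partial_i=\partial/\partial z_i$ and set
$$
L_r=\sum_{i=1}^m z_i^r\,\partial_i\quad(r\geq0),\qquad\qquad
\Theta=\iota_{L_0}\iota_{L_1}\iota_{L_2}\big(dz_1\wedge\dots\wedge dz_m\big).
$$
The fields $L_0,L_1,L_2$ generate the M\"obius action. At every point they form a basis of the vertical space of $Z_m\to\M_{0,m}$, and this space is the kernel of $\Theta$. A M\"obius transformation $g$ acts on $\langle L_0,L_1,L_2\rangle\simeq\mathfrak{sl}_2$ with determinant $1$, so $g^*\Theta=\prod_i g'(z_i)\,\Theta$. Locally, the forms of top degree on $\M_{0,m}$ are therefore the forms $f\,\Theta$ where $f$ is {\bf covariant}, meaning that
$$
f(gz)\prod_i g'(z_i)=f(z)\quad\mbox{for $g$ near the identity.}
$$
Equivalently, $L_rf=-\big(\sum_i r z_i^{r-1}\big)f$ for $r=0,1,2$.

Now take $m=N$, and fix $a\in Z_N$ above the base point of $\M_{0,N}$. The form $\Theta_k=\iota_{\partial_k}\Theta$ is $(-1)^k$ times the form $\Theta$ in the $n+2$ variables $z_{\widehat k}=(z_i)_{i\neq k}$.

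\begin{lem}\label{L:dict}
The space $\AR$ identifies with the space of polynomials $Q(z;t)$ of degree at most $2$ in $t$, with coefficients analytic at $z=a$, such that for every $k$
\begin{equation}\label{E:star}
f_k(z)=Q(z;z_k)\ \mbox{ is independent of $z_k$ and covariant in $z_{\widehat k}$}.\tag{$\star$}
\end{equation}
The AR corresponding to $Q$ is $(f_k\Theta_k)_{k=1}^N$.
\end{lem}

\begin{proof}
By the above, the $(n-1)$-forms pulled back under $\varphi_k$ are the $f_k\Theta_k$ with $f_k$ a covariant function of $z_{\widehat k}$. The sum $\sum_k f_k\Theta_k$ is the contraction of $\Theta$ with $\sum_k f_k\partial_k$. It vanishes if and only if this field equals $AL_0+BL_1+CL_2$ for some functions $A,B,C$, which are then unique and analytic. This says that $f_k=Q(z;z_k)$ with $Q=A+Bt+Ct^2$.
\end{proof}

For $\sigma\in\mathfrak S_N$, the substitution $z_i\mapsto z_{\sigma(i)}$ takes $\Theta_k$ to $\sgn(\sigma)\Theta_{\sigma(k)}$. So the action on globally defined ARs is
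\begin{equation}\label{E:action}
(\sigma\cdot Q)(z;t)=\sgn(\sigma)\,Q\big(z_{\sigma(1)},\dots,z_{\sigma(N)};t\big).
\end{equation}

\subsection{Linear models}\label{SS:lin}

\begin{prop}\label{P:lin}
The web $\W_{0,n+3}$ is quadrilateral. It is linearizable when $n$ is odd.
\end{prop}

\begin{proof}
Put the $i$-th and $j$-th points at $0$ and $\infty$. The other $n+1$ points are then homogeneous coordinates on $\mathbf P^n$, and moving one of them traces a line through a coordinate point. This proves the first assertion.

Let $n$ be odd, so that $N$ is even. For each partition $\mu$ of $\{1,\dots,N\}$ into pairs, set $\Delta_\mu=\prod_{\{i<j\}\in\mu}(z_i-z_j)$. The quotients $\Delta_\mu/\Delta_{\mu'}$ are M\"obius invariant, and up to sign every cross-ratio is one of them. Hence, for a fixed $\mu_0$, the differentials of the $\Delta_\mu/\Delta_{\mu_0}$ span each cotangent space of $\M_{0,N}$. Near any point, some map $[\Delta_{\mu_0}:\dots:\Delta_{\mu_n}]$ is thus a local isomorphism to $\mathbf P^n$. Each $\Delta_\mu$ has degree one in $z_k$, so this map sends the fibers of $\varphi_k$ into lines.
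\end{proof}

\section{\bf The bound on the rank}\label{S:bound}

\begin{prop}\label{P:bound}
One has $\dim\AR\leq(n+1)(n+2)/2$.
\end{prop}

\begin{proof}
Let $F^s\subset\AR$ consist of the $Q$'s whose coefficients vanish to order at least $s$ at $a$. With $P_a(x)=\prod_i(x-a_i)$, consider the constant vector field
\begin{equation}\label{E:v}
v(x)=\sum_{i=1}^N\frac{P_a(x)}{x-a_i}\,\partial_i=P_a(x)\sum_{r\geq0}x^{-r-1}L_r(a).
\end{equation}
It depends polynomially on the parameter $x$, and the second expression is its expansion for large $x$. To $Q\in F^s$ attach the polynomial
$$
q(t;x_1,\dots,x_s)=\big(v(x_1)\cdots v(x_s)\,Q\big)(a;t),
$$
which is symmetric in the $x_j$'s and has degree at most $2$ in $t$. Since $v(a_k)=P_a'(a_k)\,\partial_k$, the kernel of $Q\mapsto q$ is $F^{s+1}$. In particular $\dim F^0/F^1\leq3$.

Let $s\geq1$. Then $f_k$ vanishes to order at least $s$ at $a$, and its $s$-th differential $B_k$ at $a$ is that of $Q(\,\cdot\,;a_k)$. Thus
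$$
q(a_k;x_1,\dots,x_s)=B_k\big(v(x_1),\dots,v(x_s)\big).
$$
By \eqref{E:star}, the functions $\partial_kf_k$, $L_0f_k$, $L_1f_k$, $L_2f_k$ are multiples of $f_k$, so they have no term of degree $s-1$ at $a$. This means that $B_k$ vanishes whenever one of its arguments is $\partial_k$, $L_0(a)$, $L_1(a)$ or $L_2(a)$. There are two consequences.
\begin{itemize}
\item The terms $r\leq2$ of \eqref{E:v} do not contribute. Hence every $q(a_k;\,\cdot\,)$ has degree at most $N-4=n-1$ in each $x_j$. By interpolation in $t$, so does $q$.
\item One has $q(a_k;a_k,x_2,\dots,x_s)=0$ for every $k$.
\end{itemize}
As a polynomial in $t$, $q(t;t,x_2,\dots,x_s)$ has degree at most $n+1$ and has $n+3$ roots. So it is zero, and by symmetry
$$
q=(t-x_1)\cdots(t-x_s)\,\tilde q\,.
$$
Here $\tilde q$ has degree at most $2-s$ in $t$, and it is symmetric of degree at most $n-2$ in each $x_j$. Therefore $\dim F^1/F^2\leq2(n-1)$, $\dim F^2/F^3\leq n(n-1)/2$, and $F^s=F^{s+1}$ for $s\geq3$. By analyticity $F^3=\bigcap_sF^s=0$, whence
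$$
\dim\AR\leq3+2(n-1)+\frac{n(n-1)}2=\frac{(n+1)(n+2)}2\,.\qedhere
$$
\end{proof}

\section{\bf The combinatorial abelian relations and the action of $\mathfrak S_{n+3}$}\label{S:comb}

We will use Lagrange's identity. If $p=\prod_{j=1}^m(t-z_j)$ has simple roots and $h$ is a polynomial of degree at most $m-2$, the residues of $h/p$ add up to zero:
\begin{equation}\label{E:Lagrange}
\sum_{j=1}^m\frac{h(z_j)}{p'(z_j)}=0\,.
\end{equation}

\subsection{A formula for $R_{ij}$}
Let $P(t)=\prod_{l=1}^N(t-z_l)$. For $i\neq j$, set
\begin{equation}\label{E:Qij}
Q_{ij}(z;t)=\frac{(z_i-z_j)^n\,(t-z_i)(t-z_j)}{P'(z_i)\,P'(z_j)}\,.
\end{equation}

\begin{lem}\label{L:Rij}
The polynomial $Q_{ij}$ defines a non-zero rational abelian relation $R_{ij}$, which spans the space of ARs with $\omega_i=\omega_j=0$. For all $i\neq j$ and $\sigma\in\mathfrak S_N$, one has
\begin{equation}\label{E:rel}
R_{ji}=(-1)^nR_{ij}\,,\qquad\sum_{l\neq i}R_{il}=0\,,\qquad
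\sigma\cdot R_{ij}=\sgn(\sigma)\,R_{\sigma(i)\sigma(j)}\,.
\end{equation}
\end{lem}

\begin{proof}
Clearly $Q_{ij}(z;z_k)=0$ for $k=i,j$. For any other $k$, the factors containing $z_k$ cancel:
\begin{equation}\label{E:comp}
Q_{ij}(z;z_k)=\frac{(z_i-z_j)^n}{p'(z_i)\,p'(z_j)}\qquad\mbox{with }\ p(t)=\prod_{l\neq k}(t-z_l).
\end{equation}
This is a quotient of products of differences, in which each $z_l$ with $l\neq k$ occurs in exactly two more factors of the denominator than of the numerator. It is covariant, because $g(u)-g(v)=(u-v)\sqrt{g'(u)}\sqrt{g'(v)}$ for $g$ near the identity. So \eqref{E:star} holds.

An AR with $\omega_i=\omega_j=0$ has $Q=h(z)\,Q_{ij}$ for some function $h$. By \eqref{E:star}, $h$ is M\"obius invariant and depends only on $z_i$ and $z_j$. Hence it is constant.

The first identity in \eqref{E:rel} is clear. The second is \eqref{E:Lagrange} for $P$ and the polynomial $x\mapsto(z_i-x)^n(t-x)$, which has degree $N-2$. The third follows from \eqref{E:action}.
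\end{proof}

\subsection{The module $\AR_C$}\label{SS:rep}
Let $V=[N]\oplus[N-1,1]$ be the permutation module with basis $e_1,\dots,e_N$. We use the following standard facts, valid over any field of characteristic zero \cite[\S3.2 and Lecture 4]{FH}:
\begin{enumerate}
\item[(i)] $\wedge^2[N-1,1]$ is the irreducible module $[N-2,1,1]$;
\item[(ii)] the permutation module on $2$-element subsets is $[N]\oplus[N-1,1]\oplus[N-2,2]$;
\item[(iii)] tensoring with the signature transposes Young diagrams.
\end{enumerate}

\begin{prop}\label{P:ARC}
The module $\AR_C$ is irreducible. It is $[3,1^n]$, of dimension $(n+1)(n+2)/2$, if $n$ is odd. It is $[2,2,1^{n-1}]$, of dimension $n(n+3)/2$, if $n$ is even. In each case it has the basis given in Theorem A.
\end{prop}

\begin{proof}
Let $M$ be the vector space with generators $e_{ij}$ ($i\neq j$) and relations $e_{ji}=(-1)^ne_{ij}$ and $\sum_{l\neq i}e_{il}=0$, with $\mathfrak S_N$ permuting the indices. By \eqref{E:rel}, $\AR_C$ is a non-zero quotient of $M\otimes\sgn$.

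If $n$ is odd, then $M=\wedge^2\big(V/\langle\sum_i e_i\rangle\big)=[n+1,1,1]$, of dimension $\binom{n+2}2$.

If $n$ is even, then $M$ is the cokernel of the map $e_i\mapsto\sum_{l\neq i}\{i,l\}$ from $V$ to the module in (ii). This map is injective, since $c_i+c_l=0$ for all $i\neq l$ forces all the $c_i$'s to vanish. So $M=[n+1,2]$, of dimension $\binom N2-N=n(n+3)/2$.

In both cases $M$ is irreducible. Hence $\AR_C\simeq M\otimes\sgn$, and (iii) gives its diagram.

Finally, $R_{iN}=-\sum_{l\neq i,N}R_{il}$, so the $R_{ij}$'s with $i<j\leq n+2$ span $\AR_C$. For even $n$, summing these identities over $i$ gives $\sum_{i<j\leq n+2}R_{ij}=0$, so $R_{n+1,n+2}$ can be omitted. In each case the number of remaining generators equals the dimension.
\end{proof}

\section{\bf Euler's abelian relation}\label{S:Euler}

In this section $\mathbf K=\mathbf R$, $m=n+2$ and $\ii=\sqrt{-1}$.

\subsection{The definition}\label{SS:def}
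We follow \cite{Da2} and \cite[\S5]{P1}. Let $G$ be the grassmannian of oriented planes in $\mathbf R^m$, of dimension $2n$. Up to a constant, its Euler form is $E=\sum_idu_i\wedge dv_i$, where $(u,v)$ is a direct orthonormal basis of the plane. It is ${\rm O}_m$-invariant. At the first coordinate plane it reads $\sum_{i\geq3}du_i\wedge dv_i$, so $E^n$ is an invariant volume form.

Let $\M^{or}$ be the space of $m$-tuples of distinct points of $\mathbf P^1(\mathbf R)$ modulo ${\rm PSL}_2(\mathbf R)$. A generic element of $G$ is the oriented row space of a $2\times m$ matrix, whose columns define a point of $\M^{or}$. Each fiber of this map consists of $2^{m-1}$ orbits of the torus $H_0=\mathbf R_{>0}^m/\mathbf R_{>0}$. These orbits are permuted transitively by the sign changes of the coordinates, which preserve $E$ and commute with $H_0$.

Fix an orientation of $H_0$. Integrating $E^n$ along any one of these orbits gives an $(n-1)$-form $\varepsilon$ on $\M^{or}$, which we view on $Z_m$. By definition,
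$$
\Eu_n=\big((-1)^k\,\varepsilon(z_{\widehat k})\big)_{k=1}^N\,.
$$
We do not assume that this tuple has sum zero.

\subsection{An integral over the upper half-plane}
For $z\in Z_m$, set $p(t)=\prod_{j=1}^m(t-z_j)$ and
\begin{equation}\label{E:e}
e(z)=\int_0^{\infty}\!\!\int_{-\infty}^{\infty}\frac{y^n}{|p(x+\ii y)|^2}\,dx\,dy\ >0\,.
\end{equation}

\begin{lem}\label{L:half}
The form $\varepsilon$ is a non-zero constant multiple of $e\,\Theta$.
\end{lem}

\begin{proof}
Since $E^n$ vanishes nowhere, the function $\varepsilon/\Theta$ has locally constant sign. A permutation preserves $E$, and it multiplies both $\Theta$ and the orientation of $H_0$ by its signature. So $\varepsilon/\Theta$ is symmetric, and its sign is the same on all components of $Z_m$. It remains to compute the density $|\varepsilon|$, which we do up to positive constants.

Push the standard Gaussian density on $2\times m$ matrices forward to $\M^{or}$ in two ways. By Tonelli's theorem the results agree.

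{\it By rows.} The Gaussian density is ${\rm O}_m$-invariant. So its image on $G$ is $|E^n|$, and its image on $\M^{or}$ is $|\varepsilon|$.

{\it By columns.} The Gaussian density is a product of rotation-invariant densities, one for each column. So its image on $\mathbf P^1(\mathbf R)^m$ is $\prod_j|dz_j|/(1+z_j^2)$. Write the points of this space as $gz$, with $g\in{\rm PSL}_2(\mathbf R)$ and $z$ in a local slice. By the definition of $\Theta$, the Lebesgue density becomes $\prod_jg'(z_j)\,dg\,|\Theta|$, where $dg$ is a Haar measure. Hence
$$
|\varepsilon|=\bigg(\int_{{\rm PSL}_2(\mathbf R)}\ \prod_{j=1}^m\frac{g'(z_j)}{1+g(z_j)^2}\ dg\bigg)\,|\Theta|\,.
$$
Write $g$ as $u\mapsto(u-x)/y$, with $y>0$, followed by a rotation of angle $\theta$. Then $dg=y^{-2}\,dx\,dy\,d\theta$. Since rotations preserve $du/(1+u^2)$, the $j$-th factor is $y/|x+\ii y-z_j|^2$. As $m-2=n$, the integral is a constant multiple of $e(z)$.
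\end{proof}

Reversing the orientation by $z\mapsto-z$ fixes $e$ and multiplies $\Theta$ by $(-1)^n$. Thus $\Eu_n$ is well defined on the whole of $\M_{0,N}(\mathbf R)$ when $n$ is even. When $n$ is odd, it is defined up to sign on each component.

\begin{lem}\label{L:eval}
Set $r_{jl}=(z_j-z_l)^n/\big(p'(z_j)\,p'(z_l)\big)$. Then $e$ is a non-zero constant multiple of $\sum_{j<l}\lambda(z_j-z_l)\,r_{jl}$.
\end{lem}

\begin{proof}
Put $b_{jl}=\ii(z_j-z_l)/2$. For $y>0$, the residue theorem gives
$$
\int_{-\infty}^{\infty}\frac{dx}{(x+\ii y-z_j)(x-\ii y-z_l)}=\frac{\pi}{y+b_{jl}}\,.
$$
Expanding $1/p(x+\ii y)$ and $1/p(x-\ii y)$ in partial fractions, we find that the inner integral in \eqref{E:e} is
$$
\pi\sum_{j,l}\frac1{p'(z_j)\,p'(z_l)}\cdot\frac{y^n}{y+b_{jl}}
=\pi\Big(\frac{-\ii}2\Big)^n\sum_{j\neq l}\frac{r_{jl}}{y+b_{jl}}\,.
$$
Here we replaced $y^n$ by $(-b_{jl})^n$. This is allowed by \eqref{E:Lagrange}, because $\big(y^n-(-b_{jl})^n\big)/(y+b_{jl})$ is a polynomial of degree $n-1$ in $z_l$.

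By \eqref{E:Lagrange} again, $\sum_{j\neq l}r_{jl}=0$. So the integral over $y$ converges and has no boundary term at infinity. Using the principal logarithm,
\begin{align*}
e(z)&=-\pi\Big(\frac{-\ii}2\Big)^n\sum_{j\neq l}r_{jl}\,\log(2b_{jl})\\
&=-\pi\Big(\frac{-\ii}2\Big)^n\sum_{j\neq l}r_{jl}\Big(\log|z_j-z_l|+\frac{\ii\pi}2\sgn(z_j-z_l)\Big).
\end{align*}
Since $r_{lj}=(-1)^nr_{jl}$, only the logarithms survive when $n$ is even, and only the signs when $n$ is odd.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{L:half}, the $k$-th component of $\Eu_n$ is $e(z_{\widehat k})\,\Theta_k$, up to a non-zero constant independent of $k$. By \eqref{E:comp}, the $k$-th component of $R_{ij}$ is $r_{ij}(z_{\widehat k})\,\Theta_k$ if $k\neq i,j$, and it is zero otherwise. Now apply Lemma \ref{L:eval}.
\end{proof}

\begin{proof}[Proof of Theorem A]
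Quadrilaterality and {\bf 2.a} are Proposition \ref{P:lin}. The components of $\Eu_n$ are pull-backs under the $\varphi_k$'s by construction, and they vanish nowhere since $e>0$. By Theorem B they add up to zero, because those of each $R_{ij}$ do. So $\Eu_n$ is an AR.

Let $n$ be odd. By Proposition \ref{P:ARC}, the dimension of $\AR_C$ equals the bound of Proposition \ref{P:bound}. This gives the maximality of the rank, and {\bf 2.b}, {\bf 2.c} and {\bf 2.d}.

Let $n$ be even. Proposition \ref{P:ARC} gives {\bf 3.a} and the first module in {\bf 3.c}. The polynomial attached to $\Eu_n$ is $c_n\sum_{i<j}\log|z_i-z_j|\,Q_{ij}$. Any germ of it continues holomorphically along all paths in $Z_N(\mathbf C)$. A loop around the hyperplane $z_1=z_2$ adds $2\pi\ii\,c_nQ_{12}\neq0$ to it. So this germ is not rational, and $\Eu_n\notin\AR_C$. Since $n(n+3)/2+1=(n+1)(n+2)/2$, Proposition \ref{P:bound} gives {\bf 3.b} and the maximality of the rank. Condition \eqref{E:star} is preserved by analytic continuation, so both statements also hold over $\mathbf C$, with any branch of $\Eu_n$.

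Finally, Theorem B and \eqref{E:rel} give $\sigma\cdot\Eu_n=\sgn(\sigma)\,\Eu_n$ on $\M_{0,N}(\mathbf R)$. This completes {\bf 3.c}.
\end{proof}

\begin{rem}\label{R:odd}
Let $n$ be odd. In Lemma \ref{L:eval}, the terms involving the largest of the $m$ points add up to zero by \eqref{E:Lagrange}. Send this point to infinity, and normalize the others as $0<1<x_2<\dots<x_n$. Let $\tilde p$ be the monic polynomial with these $n+1$ roots. Then $\varepsilon$ is a constant multiple of
$$
\sum_{u<v}\frac{(u-v)^n}{\tilde p'(u)\,\tilde p'(v)}\ dx_2\wedge\dots\wedge dx_n\,,
$$
where $u$ and $v$ run over the roots of $\tilde p$. In the notation of \cite{P1}, the terms with $u=0$ add up to $F_0=1/(x_2\cdots x_n)$, the term $(1,x_i)$ is $(-1)^iF_{i,n+2}$, and the term $(x_i,x_j)$ is $(-1)^{i+j}F_{ij}$. This is the rational formula conjectured in \cite[\S5]{P1} and checked there for $n\leq11$.
\end{rem}

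\end{document}
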